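\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Inscribing an octahedron into simple polytopes without smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short direct proof of the theorem of Akopyan and Karasev that the surface of every simple convex polytope in $\mathbb R^3$ contains the vertices of a regular octahedron. The same proof works for every $\mathbb Z_3$-symmetric octahedron.
\end{abstract}

\maketitle

\section{Introduction}

By a classical result of Schnirelmann~\cite{schnirelmann}, every smooth Jordan curve passes through the four vertices of a square; see~\cite{matschke} for a survey. A spatial version of this question~\cite[Problem~11.5]{kleewagon} asks for a regular octahedron with all vertices on the boundary of a given convex body. Makeev~\cite{makeev} answered it for smooth bodies, and Karasev~\cite{karasev} proved the following more general statement, along with its analogues in odd prime power dimensions:

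\begin{thm}
\label{thm:smooth}
Every $\mathbb Z_3$-symmetric octahedron can be inscribed into every smoothly embedded $2$-sphere in $\mathbb R^3$.
\end{thm}

\begin{rem}
As in~\cite{karasev}, an \emph{octahedron} is a translate of the convex hull of $\pm a_1,\pm a_2,\pm a_3$, where $a_1,a_2,a_3$ is a basis of $\mathbb R^3$. It is \emph{$\mathbb Z_3$-symmetric} if the basis can be chosen so that some rotation permutes it cyclically. The regular octahedron is an example. An octahedron \emph{can be inscribed} into a surface if some orientation preserving similarity takes its six vertices to points of the surface.
\end{rem}

A polytope is a limit of smooth bodies, but the octahedra inscribed into these bodies may collapse to a vertex. Akopyan and Karasev~\cite[Theorem~1.3]{ak} overcame this for the regular octahedron and \emph{simple} polytopes, those with exactly three facets at each vertex. They distribute the homology class behind Theorem~\ref{thm:smooth} among the smoothed vertices. To show that the contributions vanish, they use spherical geometry to classify the trihedral angles that have an inscribed regular octahedron, and then prove that the other trihedral angles form a connected set. We know of no other earlier proof.

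Here we prove their theorem in a stronger form:

\begin{thm}
\label{thm:main}
Let $P\subset\mathbb R^3$ be a simple convex polytope and let $C$ be a $\mathbb Z_3$-symmetric octahedron, for example a regular one. Then $C$ can be inscribed into $\partial P$.
\end{thm}

The proof uses neither Theorem~\ref{thm:smooth} nor any classification of solid angles, and its only topological tools are the Tietze extension theorem and the Brouwer degree. We keep $P$ fixed and perturb the equation. An inscribed copy of $C$ consists of three equal chords that bisect each other, and we ask instead that their midpoints be shifted slightly outward from the common point. A linear inequality then shows that, if the chords are short, their three ends nearest to the common point lie on three different facets. In a simple polytope only three facets are within reach, so the facets label the chords continuously. A count of zeros modulo~$3$ forbids such a labeling.

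\begin{rem}
The case of a general $\mathbb Z_3$-symmetric octahedron was left open in~\cite[Remark~1.5]{ak}. That paper also inscribes a regular octahedron into some non-simple polytopes, and we recover this result in Section~\ref{sec:non-simple}. We do not settle the problem for all convex polytopes.
\end{rem}

\begin{rem}
The description of inscribed octahedra by the lengths and midpoints of three concurrent chords is taken from~\cite{karasev}; see also~\cite{saunders}, where chords bisecting each other are found by the Poincar\'e--Miranda theorem. Lemma~\ref{lem:no-label} is an elementary counterpart of the nonzero $1$-homology class used in~\cite{ak}, and the plan of showing that small configurations cannot carry this class is also from there. Counting the zeros of an equivariant map modulo a prime is a classical way to prove theorems of Borsuk--Ulam type. The new ingredients are the perturbed equation~\eqref{eq:cross}, Lemma~\ref{lem:tips}, and the labeling by facets.
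\end{rem}

\section{Approximation of inscribed octahedra by crosses}

In this section $P\subset\mathbb R^3$ is any convex polytope with the origin in its interior. The index $k$ is always taken modulo~$3$.

We parametrize rotations by quaternions. Identify $\mathbb R^3$ with the imaginary quaternions, let $S^3\subset\mathbb C\oplus\mathbb Cj=\mathbb C^2$ be the unit quaternions, and put $\omega=e^{2\pi i/3}$. Each $q\in S^3$ gives a rotation $x\mapsto q^{-1}xq$, which has order $3$ for $q=\omega$. All rotations of order $3$ are conjugate in $SO(3)$, so we may assume that the vertices $\pm a_k$ of $C$ are unit vectors with $a_{k+1}=\omega^{-1}a_k\omega$. Put $e_k(q)=q^{-1}a_kq$. Then the points $\pm e_k(q)$ are the vertices of a rotated copy of $C$, and
\[
e_k(\omega q)=e_{k+1}(q).
\]

\begin{defn}
A \emph{cross} is a pair $(p,q)\in\inte P\times S^3$. Its $k$th \emph{chord} is $P\cap(p+\mathbb R e_k(q))$. Denote the midpoint of this chord by $c_k$ and its length by $2r_k$. For $\epsilon>0$ let $X_\epsilon$ be the set of crosses such that
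\begin{equation}
\label{eq:cross}
r_1=r_2=r_3\qquad\text{and}\qquad \sum_{k=1}^3(c_k-p)=\epsilon p .
\end{equation}
\end{defn}

Since $p$ is an interior point, $c_k$ and $r_k$ depend continuously on the cross, and $c_k\in\inte P$. Replacing $q$ with $\omega q$ renumbers the chords cyclically and so preserves $X_\epsilon$.

\begin{lem}
\label{lem:limit}
Suppose that $C$ cannot be inscribed into $\partial P$. Then for every $\eta>0$ there is $\epsilon>0$ such that all chords of all crosses in $X_\epsilon$ are shorter than $\eta$.
\end{lem}

\begin{proof}
Otherwise there is a sequence of crosses satisfying~\eqref{eq:cross} with $\epsilon\to0$ and $2r_k\ge\eta$. Along a subsequence we have $p\to p_0$, $q\to q_0$, and $r_1=r_2=r_3\to r_0>0$. The vectors $c_k-p$ are the components of $\epsilon p$ along the basis vectors $e_k(q)$, so they tend to zero. Hence the endpoints $c_k\pm r_ke_k(q)\in\partial P$ tend to the points $p_0\pm r_0e_k(q_0)$, and these are the vertices of an inscribed copy of $C$.
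\end{proof}

The next lemma says that one cannot single out one of the three chords continuously on $X_\epsilon$ in a way independent of their cyclic numbering. In particular, $X_\epsilon$ is not empty.

\begin{lem}
\label{lem:no-label}
For any $\epsilon>0$ there is no continuous function $L\colon X_\epsilon\to\{1,\omega,\omega^2\}$ such that $L(p,\omega q)=\omega L(p,q)$.
\end{lem}

\begin{proof}
Put
\[
K=\frac{3}{3+\epsilon}\,P,\qquad \Phi(p,q)=\frac{c_1+c_2+c_3}{3+\epsilon},\qquad W(p,q)=\sum_{k=1}^3\omega^{-k}r_k .
\]
Then $K\subset\inte P$, all values of $\Phi$ lie in $\inte K$, and $X_\epsilon$ is the closed subset of $K\times S^3$ given by $\Phi=p$ and $W=0$. Also $\Phi(p,\omega q)=\Phi(p,q)$ and $W(p,\omega q)=\omega W(p,q)$.

Suppose that $L$ exists. Extend it to a continuous function $K\times S^3\to\mathbb C$ by the Tietze theorem. After replacing the extension with $\frac13\sum_k\omega^{-k}L(p,\omega^kq)$, we have $L(p,\omega q)=\omega L(p,q)$ everywhere.

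Let $B^4$ be the unit ball of $\mathbb C^2$. On the convex body $D=K\times B^4\subset\mathbb R^3\times\mathbb C^2$ define a continuous vector field
\[
G(p,sq)=(1-\chi)\,(p,sq)+\chi\,\bigl(p-\Phi(p,q),\,W(p,q),\,L(p,q)\bigr),
\]
where $0\le s\le1$, $q\in S^3$, and $\chi=\max\{0,2s-1\}$. It commutes with the linear action of $\mathbb Z_3$ generated by $(p,z)\mapsto(p,\omega z)$. We compute its degree in two ways.

On $\partial D$ the field takes no value $(0,0,-t)$ with real $t\ge0$. Indeed, if $p\in\partial K$, then the first component $p-\chi\Phi$ is nonzero, because $\chi\Phi\in\inte K$. If $s=1$ and the first two components vanish, then $(p,q)\in X_\epsilon$ and the third component is $1$, $\omega$, or $\omega^2$. So the map $G/|G|\colon\partial D\to S^6$ is defined and misses a point. Its degree is therefore $0$.

On the other hand, $G$ is the identity for $s\le1/2$, and there it has a single zero, of index~$1$. The other zeros form a compact subset of the open set $U=\inte K\times\{1/2<s<1\}$, on which $\mathbb Z_3$ acts freely. The field descends to the manifold $U/\mathbb Z_3$. Perturb it on a compact subset of this manifold so that it has only finitely many zeros, all nondegenerate, and lift it back. The zeros in $U$ now come in triples of equal index, and the field on $\partial D$ has not changed. The degree equals the sum of the indices (see~\cite[\S6]{milnor}), so it is $1$ modulo~$3$, a contradiction.
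\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Fix $\eta>0$ with the following two properties:

a) The ball of radius $\eta$ centered at the origin lies in $P$.

b) If several facets of $P$ meet the same ball of radius $\eta$, then they have a common point.

Facets are understood to be closed. Property b) holds for small $\eta$ by compactness, since there are only finitely many families of facets. Call a cross \emph{small} if its chords are shorter than~$\eta$. All the geometry we need is in the following lemma, which does not require $P$ to be simple.

\begin{lem}
\label{lem:tips}
Let $(p,q)\in X_\epsilon$ be a small cross, and let $x_k$ be an endpoint of its $k$th chord nearest to $p$. Then $p\ne c_k$ for every $k$, so the points $x_k$ are uniquely determined, and no facet of $P$ contains two of them.
\end{lem}

\begin{proof}
Put $u_k=x_k-c_k$ and write $p=c_k+t_ku_k$, where $0\le t_k<1$. Then
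\[
x_k=p+(1-t_k)u_k,\qquad p-u_k=c_k-(1-t_k)u_k\in P,\qquad \sum_k t_ku_k=-\epsilon p .
\]

Let $F$ be a facet containing one of the three points, say $x_m$. Let $f$ be the linear function such that $f=1$ on $F$; then $f\le1$ on $P$ and $f<1$ on $\inte P$. Put $\delta=1-f(p)>0$. By a) we have $x_m-p\in\inte P$, hence $f(x_m-p)<1$, that is, $f(p)>0$.

For every $k$ we have $f(p-u_k)\le1$, and if $x_k\in F$ then $(1-t_k)f(u_k)=\delta$. Thus
\begin{equation}
\label{eq:slopes}
f(u_k)\ge-\delta\quad\text{for all }k,\qquad f(u_k)\ge\delta\quad\text{if }x_k\in F .
\end{equation}
Summing with the weights $t_k$ gives
\begin{equation}
\label{eq:weights}
\delta\Bigl(\sum_{x_k\in F}t_k-\sum_{x_k\notin F}t_k\Bigr)\le\sum_k t_kf(u_k)=-\epsilon f(p)<0 .
\end{equation}

Every $x_k$ lies on some facet, so by~\eqref{eq:weights} each of the numbers $t_1,t_2,t_3$ is strictly less than the sum of the other two. Hence all three are positive, which means that $p\ne c_k$. If a facet contained two of the points, say $x_1$ and $x_2$, then~\eqref{eq:weights} would give $t_1+t_2<t_3$, contrary to $t_3<t_1+t_2$.
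\end{proof}

We call $x_1,x_2,x_3$ the \emph{tips} of the cross.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $C$ cannot be inscribed into $\partial P$. By Lemma~\ref{lem:limit}, choose $\epsilon>0$ such that all crosses in $X_\epsilon$ are small. By Lemma~\ref{lem:tips} we have $p\neq c_k$ throughout $X_\epsilon$, so the tips $x_k=c_k+r_k(p-c_k)/|p-c_k|$ are continuous on $X_\epsilon$.

Consider a cross in $X_\epsilon$. Its tips are within distance $\eta$ of $p$, so by b) the facets that contain a tip have a common point. Since $P$ is simple, there are at most three such facets. Each of the three tips lies on one of them, and none of them contains two tips. Therefore each tip $x_k$ lies on \emph{exactly one} facet $F_k$, and $F_1,F_2,F_3$ are distinct. The union of the facets other than $F_k$ is closed and misses $x_k$, so $F_k$ is a locally constant function on $X_\epsilon$.

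Fix a linear order on the facets of $P$, and put $L(p,q)=\omega^{-k}$ when $F_k$ is the first of $F_1,F_2,F_3$ in this order. The function $L$ is continuous. Since $F_k(p,\omega q)=F_{k+1}(p,q)$, it satisfies $L(p,\omega q)=\omega L(p,q)$. This contradicts Lemma~\ref{lem:no-label}.
\end{proof}

\section{Polytopes with non-simple vertices}
\label{sec:non-simple}

The inequalities~\eqref{eq:slopes} also give the second result of Akopyan and Karasev~\cite[Theorem~4.4]{ak}. The idea of comparing a solid angle with that of a regular tetrahedron is theirs.

\begin{defn}
A vertex of a convex polytope is \emph{sharp} if a congruent copy of its solid angle is contained in a solid angle of the regular tetrahedron with the same apex.
\end{defn}

\begin{thm}
If every sharp vertex of a convex polytope $P\subset\mathbb R^3$ lies on exactly three facets, then the regular octahedron can be inscribed into $\partial P$.
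\end{thm}

\begin{proof}
In Section~\ref{sec:proof} simplicity served only to show that at most three facets contain a tip of a given small cross in $X_\epsilon$. In any polytope these facets have a common point $v$ by~b). There are at least three of them by Lemma~\ref{lem:tips}, so $v$ is a vertex. It suffices to show that $v$ is sharp.

We keep the notation of the proof of Lemma~\ref{lem:tips}. For each $k$ choose a facet containing $x_k$, and let $f_k$ be the linear function equal to $1$ on it. The open convex cone
\[
A=\{y\in\mathbb R^3: f_1(y)<0,\ f_2(y)<0,\ f_3(y)<0\}
\]
contains $\inte P-v$. It also contains $-\epsilon p=\sum_k t_ku_k$, whose coordinates $t_k$ are positive.

If $y=\sum_k y_ku_k\in A$ and all $y_k\ge0$, then~\eqref{eq:slopes} gives
\begin{equation}
\label{eq:cone}
y_1<y_2+y_3,\qquad y_2<y_3+y_1,\qquad y_3<y_1+y_2,
\end{equation}
and so all $y_k>0$. Thus the connected set $A$ meets the octant $\{y_1,y_2,y_3\ge0\}$ but not its boundary. Hence $A$ lies in this octant, and~\eqref{eq:cone} holds on all of $A$. It follows that $P-v$ lies in the cone spanned by $u_1+u_2$, $u_2+u_3$, and $u_3+u_1$. When $C$ is regular, the vectors $u_k$ are orthogonal and of equal length, so these three generators make angles $\pi/3$ with each other. They span a solid angle of the regular tetrahedron, and $v$ is sharp.
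\end{proof}

\end{document}
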